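\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\Rl}{\mathbb{R}}
\newcommand{\Ir}{\mathbb{Z}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\qa}{\mathsf{a}}
\newcommand{\qb}{\mathsf{b}}
\newcommand{\qc}{\mathsf{c}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal transmission times]{Optimal transmission times in sparsely perturbed localized quantum spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
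We determine how fast a signal can cross a dynamically localized quantum spin chain after bounded nearest-neighbor terms have been added at random positions. Suppose that the unperturbed commutators are bounded by $(1+|t|^\beta)e^{-\eta d}$ at distance $d$, that each bond is left unperturbed with probability $p$, and set $z=\eta/((2+\beta)\log(1/p))$. We prove that the time for a commutator at distance $n$ to reach $e^{-k}$ is at least of order $n(n/k)^{z-1}$ if $z>1$, $n\log(e+n/k)$ if $z=1$, and $n$ if $z<1$. A translation-invariant chain attains these orders. This improves and corrects a theorem of Nachtergaele and Reschke, and shows that it has no analogue for stretched exponential localization. The proof uses a Lieb-Robinson bound in which the crossing times of successive barriers add. The same bound settles the critical case for chains with random weak links.
\end{abstract}

\maketitle

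\section{Introduction}

Disorder suppresses transport in one dimension. For a single particle this is Anderson localization, which has a mature mathematical theory \cite{AW}. For a quantum spin chain the natural counterpart is a Lieb-Robinson bound that grows slowly in time, or not at all. The random $XY$ chain satisfies such a bound uniformly in time \cite{HSS}, and chains with local integrals of motion satisfy one that grows linearly \cite{KCA,NR}. For interacting models there are partial results, such as localization in fixed energy intervals \cite{EK} and the absence of normal heat conduction at strong disorder \cite{DGHP}.

Nachtergaele and Reschke \cite{NR} asked how much of such a bound survives when arbitrary bounded terms are added at the sites of a Bernoulli process. They introduced the transmission time, the first time at which a commutator across a distance $n$ exceeds a given threshold. Their main theorem on this quantity asserts that it grows at least like a power of $n$, with an exponent that is large when the perturbation is sparse.

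Our main result gives the exact order of the shortest possible transmission time, for all localization parameters, all densities, and thresholds ranging from constant to exponentially small. Call an interval without perturbations a \emph{gap}. We show that a gap of length $L$ delays a signal by a time of order $e^{\eta L/(2+\beta)}$ and that the delays of different gaps add up. We then construct a time-independent, translation-invariant model in which no further delay occurs.

For $\beta>0$ and sparse perturbations, our exponent at a fixed threshold is larger than the one in \cite{NR}. It also turns out that the theorem in \cite{NR} is not correct as stated. It asserts superlinear growth at exponentially small thresholds, where the growth can be linear. We give a short counterexample in the random $XY$ chain and locate the step of the proof that fails.

The closest later results are due to Toniolo and Bose. Their bound for one gap of length $L$ \cite[Theorem 1]{TB1} is of order $(1+|t|^{1+\beta})e^{-\eta L/2}$. Applied to the longest gap it yields the exponent $\eta/((2+2\beta)\log(1/p))$, which equals $z$ for $\beta=0$ and is smaller otherwise. In \cite{TB2} they observe that treating the perturbations on the two sides of a gap one after the other retains the full decay rate. Our Lemma \ref{lem:gap} uses the same idea. These papers do not treat the combined effect of many gaps, or optimality. For sparse interactions, subdiffusive bounds on currents were proved in \cite{DHO}.

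The picture of rare regions as weak links is developed heuristically in \cite{NRH}. Baldwin, Ehrenberg, Guo and Gorshkov \cite{BEGG} found the optimal dynamical exponent for nearest-neighbor chains with microscopic weak links, using time-dependent protocols for optimality. They left one critical case open, which we settle. That inverse couplings add up to a travel time is known for a single particle, see for instance \cite{MKSI}. We need it for many-body commutators in operator norm.

Section \ref{sec:results} contains the definitions and main results, and Section \ref{sec:proofs} their proofs. Section \ref{sec:applications} treats the $XY$ chain and chains with weak links. The general Lieb-Robinson bounds are proved in the appendix.

\section{Localization properties and main results}\label{sec:results}

Each site $x\in\Ir$ carries a finite-dimensional Hilbert space. For finite $X\subset\Ir$, let $\A_X$ be the algebra of observables supported in $X$ and $\A_X^1$ its unit ball. When a finite interval $\Lambda$ is fixed, we write $\A_{\le x}$ for $\A_{\Lambda\cap(-\infty,x]}$, and similarly for other half-lines. A Hamiltonian $H$ generates the dynamics $\tau_t^H(A)=e^{itH}Ae^{-itH}$. The letters $C,c$ denote positive constants that may change from line to line, and $\asymp$ means equality up to such constants.

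\subsection{Dynamical Localization}

We use the notion of exponential dynamical localization from \cite[Definition 2.1]{NR}. Numbered references to \cite{NR} follow the arXiv version.

\begin{definition}\label{def:loc}
Let $\eta>0$ and $\beta\ge0$. A family of random Hamiltonians $H^0_\Lambda\in\A_\Lambda$, indexed by a collection of finite intervals, is $(\eta,\beta)$-localized if there is a function $\chi$ such that
\begin{equation}\label{eq:loc}
\E\,\sup_{t\in\Rl}\ \sup_{A\in\A_X^1,\,B\in\A_Y^1}\frac{\|[\tau_t^{H^0_\Lambda}(A),B]\|}{1+|t|^\beta}\le\chi(|X|)\,e^{-\eta d(X,Y)}
\end{equation}
for all $\Lambda$ and all $X,Y\subset\Lambda$ with $Y\cap[\min X,\max X]=\emptyset$. If \eqref{eq:loc} holds with $F(d(X,Y))$ in place of the exponential, the family is localized with decay function $F$.
\end{definition}

Let $(\delta_x)_{x\in\Ir}$ be i.i.d.\ Bernoulli variables, independent of the $H^0_\Lambda$, with $\Pr(\delta_x=0)=p\in(0,1)$. Let $\psi_x\in\A_{[x,x+1]}$ be self-adjoint with $\|\psi_x\|\le\Psi$. The perturbed chain is
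\begin{equation}\label{eq:H}
H_\Lambda=H^0_\Lambda+\sum_{x:\,x,x+1\in\Lambda}\delta_x\psi_x .
\end{equation}

\subsection{Transmission Times}

\begin{definition}
For $\Lambda\supseteq[0,n]$ and $\epsilon>0$, the transmission time of $H_\Lambda$ is
\[
t_n(\epsilon)=\inf\Big\{|t|:\sup_{A\in\A^1_{\le0},\,B\in\A^1_{\ge n}}\|[\tau^{H_\Lambda}_t(A),B]\|>\epsilon\Big\}.
\]
\end{definition}

For $\Lambda=[0,n]$ this is the quantity studied in \cite{NR}. It is non-decreasing in $\epsilon$. Put
\begin{equation}\label{eq:Theta}
z=\frac{\eta}{(2+\beta)\log(1/p)},\qquad
\Theta_n(k)=\begin{cases}n\,(n/k)^{z-1}&\text{if }z>1,\\ n\log(e+n/k)&\text{if }z=1,\\ n&\text{if }z<1.\end{cases}
\end{equation}

\begin{theorem}\label{thm:lower}
Suppose that $H^0_\Lambda$ is $(\eta,\beta)$-localized, and let $\alpha,\rho\in(0,1)$. There are $c>0$ and $n_0$, depending only on $\alpha,\rho,\eta,\beta,\chi(1),p$ and $\Psi$, such that
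\[
\Pr\big(t_n(e^{-k})\ge c\,\Theta_n(k)\big)\ge1-\rho
\]
whenever $n\ge n_0$, $1\le k\le\alpha\eta n$ and $\Lambda\supseteq[0,n]$.
\end{theorem}

In particular, for fixed $\epsilon$ we have $n^\gamma/t_n(\epsilon)\to0$ in probability for every $\gamma<\max\{1,z\}$. The next theorem shows that the bound is optimal in all three regimes.

\begin{theorem}\label{thm:upper}
Let $\eta>0$ and $\beta\ge0$. There is a deterministic translation-invariant interaction $\Phi$, supported on intervals and satisfying $\|\Phi(X)\|\le C|X|e^{-\eta|X|}$, whose local Hamiltonians $H^0_\Lambda=\sum_{X\subset\Lambda}\Phi(X)$ are $(\eta,\beta)$-localized. There is also a translation-invariant on-site perturbation $\psi_x$ with the following property. For every $p\in(0,1)$ there is a constant $C$ such that
\[
\Pr\big(t_n(e^{-k})\le C\,\Theta_n(k)\big)\ge1-C/k
\]
whenever $1\le k\le\eta n$ and $\Lambda\supseteq[0,n]$.
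\end{theorem}

Thus in this model $t_n(e^{-k_n})$ is of order $\Theta_n(k_n)$, in probability, for every sequence $k_n\to\infty$ with $k_n\le\alpha\eta n$. The model is not of finite range, and we do not know whether finite-range chains can attain these orders.

We now compare with \cite[Theorem 2.11]{NR}. Write $\zeta=\eta/\log(1/p)$. That theorem states that $n^\gamma/t_n(e^{-\alpha\eta n})\to0$ in probability if $0<\alpha<1/3$ and
\begin{equation}\label{eq:NR}
\zeta\,\frac{1-3\alpha}{1-\alpha}>2[(\beta+1)\gamma-1].
\end{equation}
Since $\Theta_n(\alpha\eta n)\asymp n$, our theorems show that this conclusion holds for all localized chains if and only if $\gamma<1$. It then holds for every $\alpha<1$, without condition \eqref{eq:NR}. The values $\gamma\ge1$ allowed by \eqref{eq:NR} must be discarded. At a fixed threshold, \eqref{eq:NR} would give the exponents below $(2+\zeta)/(2+2\beta)$. Our exponent $z=\zeta/(2+\beta)$ is larger as soon as $\beta>0$ and $\zeta>2+4/\beta$. For $\beta=0$ the optimal exponent is $\max\{1,\zeta/2\}$, not $1+\zeta/2$.

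The case of slower than exponential decay was left open in \cite{NR}. There, no superlinear bound holds, however sparse the perturbation.

\begin{corollary}
Let $F>0$ satisfy $x^{-1}\log F(x)\to0$, as for a stretched exponential, and let $p\in(0,1)$. There is a chain that is localized with decay function $F$ and $\beta=0$, and a perturbation \eqref{eq:H}, such that $\Pr(t_n(e^{-k})\le Cn)\ge1-C/k$ for $1\le k\le cn$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:upper} with $\beta=0$ and $\eta<2\log(1/p)$. Then $z<1$ and $e^{-\eta x}\le CF(x)$.
\end{proof}

Both theorems pass to the infinite chain.

\begin{theorem}\label{thm:infinite}
Suppose that, almost surely, $\tau_t^{H_{\Lambda_j}}$ converges strongly to $\tau_t$ for all $t$ along a sequence $\Lambda_j\uparrow\Ir$. Define $t_n$ using $\tau_t$ and local observables in $(-\infty,0]$ and $[n,\infty)$. Then Theorem \ref{thm:lower} remains valid. For the model of Theorem \ref{thm:upper} the limit exists, and the conclusion of that theorem remains valid.
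\end{theorem}

\section{Proofs of Main Results}\label{sec:proofs}

Note that $e^{\eta L/(2+\beta)}=p^{-zL}$. For $\lambda\in(0,1]$ and $s>0$ define
\[
\varphi(\lambda)=\begin{cases}\lambda^{1/z}&\text{if }z>1,\\ \lambda\log(e/\lambda)&\text{if }z=1,\\ \lambda&\text{if }z<1,\end{cases}
\qquad g(s)=\min\{s,1\}+(\log\max\{s,1\})^2 .
\]
The function $\varphi$ is an increasing bijection of $(0,1]$. The scale $\Theta_n(k)$ enters both proofs through the following computation.

\begin{lemma}\label{lem:sums}
Fix an integer $L\ge0$ and $a>0$. Uniformly in $\lambda\in(0,1]$,
\[
\sum_{l\ge L}p^l\min\{\lambda p^{-zl},1\}\asymp\sum_{l\ge L}p^l\,(g+g^2)(\lambda p^{-zl})\asymp\varphi(\lambda).
\]
If $1\le k\le\eta n$ and $n\varphi(\lambda)=ak$, then $k/\lambda\asymp\Theta_n(k)$.
\end{lemma}

\begin{proof}
Define $l_*\ge0$ by $p^{l_*}=\lambda^{1/z}$. For $l\ge l_*$, the factors multiplying $p^l$ lie between $1$ and $C(1+l-l_*)^4$, so these terms add up to order $\lambda^{1/z}$. The remaining terms add up to order $\lambda\sum_{L\le l<l_*}p^{(1-z)l}$. Summing this geometric series proves the first claim. The second is immediate for $z\ne1$. For $z=1$ we have $k/\lambda=(n/a)\log(e/\lambda)$ and $\log(e/\lambda)\asymp\log(e/\varphi(\lambda))\asymp\log(e+n/k)$.
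\end{proof}

\subsection{Proof of the lower bound on transmission times}\label{sec:lower}

Fix $\Lambda$ and $\mu\in(\alpha\eta,\eta)$. Write $\tau_t$ and $\tau^0_t$ for the dynamics of $H_\Lambda$ and $H_\Lambda^0$. Let $\Pi_X$ be the normalized partial trace over $\Lambda\setminus X$. It is an average of conjugations by unitaries in $\A_{\Lambda\setminus X}$, so it is a contraction and
\begin{equation}\label{eq:Pi}
\|O-\Pi_XO\|\le\sup_{B\in\A^1_{\Lambda\setminus X}}\|[O,B]\|.
\end{equation}
We measure how much of an observable has reached a given site by the seminorms
\begin{equation}\label{eq:N}
f_y(O)=\sup_{B\in\A^1_{\ge y}}\|[O,B]\|,\qquad N_u(O)=\sup_{y\le u}e^{-\mu(u-y)}f_y(O).
\end{equation}
Since $f_y$ is non-increasing in $y$, we have for $u\le v$
\begin{equation}\label{eq:Nprop}
f_v(O)\le N_v(O)\le N_u(O)\le2\|O\|,\qquad\|O-\Pi_{\le u}O\|\le N_u(O).
\end{equation}
For $\lambda>0$, let $R_\lambda(u,v)$ be the smallest constant such that
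\begin{equation}\label{eq:R}
N_v(\tau_t(O))\le R_\lambda(u,v)\sup_{0\le s\le t}e^{\lambda(t-s)}N_u(\tau_s(O))
\end{equation}
for all $t\ge0$ and $O\in\A_{\le u}$. It is the attenuation, across $[u,v]$, of a signal that grows at rate $\lambda$. In particular,
\begin{equation}\label{eq:comm}
\|[\tau_t(A),B]\|\le2e^{\lambda t}R_\lambda(0,n)\qquad\text{for }A\in\A^1_{\le0},\ B\in\A^1_{\ge n},\ t\ge0.
\end{equation}
We will estimate $R_\lambda$ on short intervals and combine the estimates using the appendix. The estimates are unchanged when $H_\Lambda$ is replaced by $-H_\Lambda$, so they also cover negative times.

The unperturbed dynamics enters through the following random variables, defined for $y\le x$ and $a\le b$ in $\Lambda$:
\begin{align*}
K(y,x)&=\sup_{t\in\Rl}\ \sup_{A\in\A^1_{\le y},\,B\in\A^1_{\ge x}}\frac{\|[\tau^0_t(A),B]\|}{1+|t|^\beta},\\
\xi(a,b)&=\sum_{y\le a}\sum_{x\ge b}(1+a-y)\,e^{\mu(a-y)}K(y,x).
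\end{align*}

\begin{lemma}\label{lem:xi}
We have $\E\,\xi(a,b)\le Ce^{-\eta(b-a)}$.
\end{lemma}

\begin{proof}
Let $y<x$, $A\in\A^1_{\le y}$, $B\in\A^1_{\ge x}$, and $B'=\tau^0_{-t}(B)$. The map $\Pi_{>y}$ is the product of the contractions $\Pi_{\Lambda\setminus\{y'\}}$ with $y'\le y$. Hence
\[
\|[A,B']\|\le2\|B'-\Pi_{>y}B'\|\le2\sum_{y'\le y}\|B'-\Pi_{\Lambda\setminus\{y'\}}B'\|.
\]
By \eqref{eq:Pi} and \eqref{eq:loc}, $\E K(y,x)\le2\chi(1)\sum_{y'\le y}e^{-\eta(x-y')}\le Ce^{-\eta(x-y)}$. Also $K(y,y)\le2$. The sum defining $\xi$ now converges in expectation because $\mu<\eta$.
\end{proof}

The next lemma is the estimate for a single gap. It allows $a=b$, in which case there is no condition on the $\delta_x$.

\begin{lemma}\label{lem:gap}
There is a constant $C_1\ge1$ for which the following holds, with $\Gamma=C_1(1+1/\lambda)^{1+\beta}$. Let $u\le a\le b$ be sites with $\delta_x=0$ for $a\le x<b$, and assume $\Gamma\xi(a,b)\le\lambda$. If $O\in\A_{\le u}$ and $N_u(\tau_s(O))\le e^{\lambda s}$ for $0\le s\le t$, then
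\[
f_b(\tau_t(O))\le\Gamma\big(\xi(u,b)+\lambda^{-1}\xi(a,b)\big)e^{\lambda t}.
\]
\end{lemma}

\begin{proof}
Write $H_\Lambda=H_\Lambda^0+V_-+V_+$, where $V_-\in\A_{\le a}$ contains the perturbations with $x<a$ and $V_+$ those with $x\ge b$. Let $O_s$ be the evolution of $O$ under $H^0_\Lambda+V_-$, and set
\[
S=\sup_{0\le s\le t}e^{-\lambda s}\sum_{x\ge b}f_x(O_s)<\infty .
\]
For $0\le s\le t$, Duhamel's formula and \eqref{eq:Nprop} give
\begin{align}
\|\tau_s(O)-O_s\|&\le\int_0^s\|[V_+,O_{s'}]\|\,ds'\le\Psi S\lambda^{-1}e^{\lambda s},\label{eq:duh}\\
N_a(O_s)&\le(1+2\Psi S/\lambda)\,e^{\lambda s}.\label{eq:Na}
\end{align}

To bound $S$, fix $s\le t$, $x\ge b$ and $B\in\A^1_{\ge x}$, and put $B_{s'}=\tau^0_{s'-s}(B)$. By the Jacobi identity,
\[
\frac{d}{ds'}[O_{s'},B_{s'}]=i\big[H^0_\Lambda+V_-,[O_{s'},B_{s'}]\big]-i\big[O_{s'},[V_-,B_{s'}]\big].
\]
The first term generates an isometric flow. Therefore
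\begin{equation}\label{eq:jacobi}
\|[O_s,B]\|\le\|[O,B_0]\|+\int_0^s\big\|\big[O_{s'},[V_-,B_{s'}]\big]\big\|\,ds'.
\end{equation}
For $y\le a$ let $B_{s'}^{(y)}=(\Pi_{\ge y}-\Pi_{>y})B_{s'}\in\A_{\ge y}$. By \eqref{eq:Pi},
\[
\|B_{s'}^{(y)}\|\le K(y,x)\big(1+(s-s')^\beta\big).
\]
We have $B_0=\Pi_{>u}B_0+\sum_{y\le u}B_0^{(y)}$, and $O$ commutes with the first term. Since $N_u(O)\le1$,
\[
\|[O,B_0]\|\le(1+s^\beta)\sum_{y\le u}e^{\mu(u-y)}K(y,x).
\]
Similarly, $V_-$ commutes with $\Pi_{>a}B_{s'}$. At most $1+a-y$ terms of $V_-$ fail to commute with $B^{(y)}_{s'}$, and $[V_-,B^{(y)}_{s'}]\in\A_{\ge y-1}$. So the integrand in \eqref{eq:jacobi} is at most
\[
2\Psi\big(1+(s-s')^\beta\big)N_a(O_{s'})\sum_{y\le a}(1+a-y)\,e^{\mu(1+a-y)}K(y,x).
\]
Insert \eqref{eq:Na}, take the supremum over $B$, and sum over $x\ge b$. Using
\[
\sup_{s\ge0}(1+s^\beta)e^{-\lambda s}+\lambda\int_0^\infty(1+s^\beta)e^{-\lambda s}\,ds\le C(1+1/\lambda)^\beta,
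\]
we obtain
\[
S\le C(1+1/\lambda)^\beta\Big(\xi(u,b)+\lambda^{-1}(1+2\Psi S/\lambda)\,\xi(a,b)\Big).
\]
If $C_1\ge4C\Psi$, the assumption $\Gamma\xi(a,b)\le\lambda$ makes the coefficient of $S$ on the right at most $1/2$, so that term can be absorbed. Finally, \eqref{eq:duh} gives $f_b(\tau_t(O))\le(1+2\Psi/\lambda)Se^{\lambda t}$. This proves the lemma for $C_1$ large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
\emph{Step 1: a linear bound at the smallest threshold.} Let $r\ge1$ be an integer and $\lambda=re^{\mu r}$, so that $\Gamma\le2^{1+\beta}C_1$. For $[u,u+r]\subset[0,n]$ put
\[
Y_u=\sum_{u<y\le u+r}\big(e^{\mu(y-u)}\xi(u,y)+r^{-1}\xi(y,y)\big).
\]
By Lemma \ref{lem:xi}, $\E Y_u\le C$ with $C$ independent of $r$. We claim that
\[
R_\lambda(u,u+r)\le e^{-\mu r}(1+\Gamma Y_u).
\]
If $\Gamma\xi(y,y)>\lambda$ for some $y\in(u,u+r]$, the right side exceeds $1$ and there is nothing to prove. Otherwise, consider the supremum defining $N_{u+r}$. The sites $y\le u$ contribute at most $e^{-\mu r}N_u$. For $u<y\le u+r$, apply Lemma \ref{lem:gap} with $a=b=y$. This proves the claim.

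By Lemma \ref{lem:R}(i) and Markov's inequality, with probability at least $1-\rho$,
\[
\log R_\lambda(0,n)\le-\mu r\lfloor n/r\rfloor+\frac{Cn}{\rho r}.
\]
Let $\kappa=(\mu-\alpha\eta)/3$ and fix $r$ with $C/(\rho r)\le\kappa$. For large $n$ we get $2R_\lambda(0,n)\le e^{-\alpha\eta n-\kappa n}$. By \eqref{eq:comm}, with probability at least $1-\rho$,
\begin{equation}\label{eq:linear}
t_n(e^{-\alpha\eta n})\ge\kappa n/\lambda=cn .
\end{equation}

\emph{Step 2: one gap.} Let $\epsilon_0=1/(25e)$, and now let $r$ be an integer with $e^{-\mu r}\le\epsilon_0$. Consider a gap $[u,v]\subset[0,n]$ of length $L=v-u\ge r$, meaning that $\delta_x=0$ for $u\le x<v$. Call it \emph{good} if $\xi(u,v-r)\le Me^{-\eta L}$. By Lemma \ref{lem:xi} and independence, we can fix $M\ge1$ so that, conditionally on $(\delta_x)$, each such gap is good with probability at least $1-\rho/6$.

Define $c_1\in(0,1)$ by $C_1M(2c_1)^{2+\beta}=\epsilon_0$, and fix an integer $L_0\ge r$ with $c_1p^{-zL_0}\ge1$. For a good gap with $L\ge L_0$, set $T=c_1p^{-zL}$ and $\lambda=1/T\le1$. Then
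\[
\Gamma(1+1/\lambda)\,\xi(u,v-r)\le C_1(2T)^{2+\beta}Me^{-\eta L}=\epsilon_0 .
\]
Apply Lemma \ref{lem:gap} with $a=u$ and $b=v-r$. Since $N_v\le\max\{e^{-\mu r}N_u,f_{v-r}\}$, we find
\begin{equation}\label{eq:onegap}
R_{1/T}(u,v)\le\epsilon_0 .
\end{equation}

\emph{Step 3: many gaps.} Let $y_0=-1$, and let $y_1<y_2<\cdots$ be the sites $y\ge0$ with $\delta_y=1$. The gaps $[y_{j-1}+1,y_j]$ have i.i.d.\ lengths $L_j$ with $\Pr(L_j=l)=(1-p)p^l$. For large $n$, the first $m=\lfloor(1-p)n/2\rfloor$ of them lie in $[0,n]$ except with probability $\rho/3$.

For $\lambda\in(0,1]$, let $Z_j=\min\{\lambda p^{-zL_j},1\}$ if $L_j\ge L_0$, and $Z_j=0$ otherwise. By Lemma \ref{lem:sums}, $m\E Z_1\ge c_2n\varphi(\lambda)$. Since $0\le Z_j\le1$, Chebyshev's inequality gives
\[
\Pr\Big(\sum_{j\le m}Z_j<\tfrac12c_2n\varphi(\lambda)\Big)\le\frac{4}{c_2n\varphi(\lambda)} .
\]
Condition on $(\delta_x)$ with $y_m\le n$. By Markov's inequality, the good gaps carry at least half of $\sum_{j\le m}Z_j$ except with probability $\rho/3$. Off these three exceptional events, \eqref{eq:onegap} and Theorem \ref{thm:add} give
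\[
R_\lambda(0,n)\le5e^{-c_3n\varphi(\lambda)},\qquad c_3=c_1c_2/4 .
\]

Let $k_0=\max\{3,1/\rho\}$. If $k_0\le k\le c_3n/3$, choose $\lambda$ with $c_3n\varphi(\lambda)=3k$. The Chebyshev bound is then $c_1/(3k)\le\rho/3$, so the exceptional events have total probability at most $\rho$. For $|t|\le k/\lambda$, the commutator in \eqref{eq:comm} is at most $10e^{-2k}\le e^{-k}$. Hence $t_n(e^{-k})\ge k/\lambda\ge c\,\Theta_n(k)$ by Lemma \ref{lem:sums}.

If $k>c_3n/3$, then $\Theta_n(k)\le Cn$ and \eqref{eq:linear} applies. If $k<k_0$, we use $t_n(e^{-k})\ge t_n(e^{-k_0})$ and $\Theta_n(k)\le C\Theta_n(k_0)$.
\end{proof}

\subsection{Proof of the upper bound on transmission times}

The Hamiltonian $H^0_\Lambda$ has to be chosen without knowing where the gaps are. We therefore give each site a conserved classical label. The norm of a commutator is a supremum over states, so the labels may be chosen after $(\delta_x)$ is revealed. Suitable labels turn the perturbed chain into a wire for one particle. Encoding couplings in conserved variables is a known device \cite{PVC}, as is state transfer through a zero mode \cite{Yao}.

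Fix an even integer $q\ge\max\{2,\beta\}$. The Hilbert space of a site is $\Cx^{q+3}\otimes(\Cx^2)^{\otimes5}$. The first factor has an orthonormal basis of \emph{labels} $*,0,1,\dots,q+1$. The five qubits at $x$ are called $\qa_x,\qb_x^\pm,\qc_x^\pm$. A site with label other than $*$ is a \emph{station}, and a site with label $0$ is an \emph{anchor}.

Let $P_x$ be the projection onto label $0$ at $x$. For $x<y$, let $P^j_{xy}$ be the projection onto label $j$ at $x$, label $j+1\bmod(q+2)$ at $y$, and label $*$ at all sites in between. For two qubits put $h(\mathsf u,\mathsf v)=\sigma^+_{\mathsf u}\sigma^-_{\mathsf v}+\sigma^-_{\mathsf u}\sigma^+_{\mathsf v}$, which has norm $1$. For $l\ge1$ put
\[
\theta_l=\arcsin(e^{-\eta l}),\qquad J_l=e^{-\eta q(l-1)/\beta}.
\]
For $\beta=0$ the latter means $J_1=1$ and $J_l=0$ for $l\ge2$. With all sums restricted to $\Lambda$, define
\begin{align*}
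G&=\sum_{x<y}\theta_{y-x}\Big(P^0_{xy}\,h(\qb^+_x,\qa_y)+P^{q+1}_{xy}\,h(\qa_x,\qb^-_y)\Big),\\
D&=\sum_x\sum_\pm P_x\,h(\qb^\pm_x,\qc^\pm_x)+\sum_{x<y}\sum_{j=1}^qJ_{y-x}P^j_{xy}\,h(\qa_x,\qa_y),
\end{align*}
and
\begin{equation}\label{eq:model}
H^0_\Lambda=e^{iG}De^{-iG},\qquad\psi_x=\sum_\pm P_x\,h(\qa_x,\qb_x^\pm).
\end{equation}
We call the terms of $G$ \emph{gates}, and the terms in the second sum of $D$ \emph{hops}.

For fixed labels, the nonzero gates act on disjoint pairs of qubits. Since $q\ge2$, each nonzero term $\mathsf d$ of $D$ shares a qubit with at most one of them. Hence
\[
e^{iG}\mathsf d\,e^{-iG}=\mathsf d+\sum_{\mathsf g}\big(e^{i\mathsf g}\mathsf d\,e^{-i\mathsf g}-\mathsf d\big),
\]
where $\mathsf g$ runs over the gates sharing a qubit with $\mathsf d$. Each summand has norm at most $2\|\mathsf g\|\|\mathsf d\|$, and $J_l\le e^{-\eta(l-1)}$. Collecting terms by support, we see that $H^0_\Lambda$ comes from an interaction $\Phi$ of the kind stated in Theorem \ref{thm:upper}.

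\begin{lemma}\label{lem:modelloc}
The Hamiltonians $H^0_\Lambda$ in \eqref{eq:model} are $(\eta,\beta)$-localized, with $\chi$ constant.
\end{lemma}

\begin{proof}
Let $x<y$ and $A\in\A^1_{\le x}$. Let $\tau'_t$ be the dynamics of $H^0_{\Lambda\cap(-\infty,y)}$, so that $\tau'_t(A)\in\A_{<y}$. We show that
\begin{equation}\label{eq:modeltail}
\|\tau^0_t(A)-\tau'_t(A)\|\le C(1+|t|^\beta)e^{-\eta(y-x)}.
\end{equation}
All these operators commute with the labels to the right of $x$, so we may fix those labels. Let $y_1<y_2<\cdots$ be the stations to the right of $x$, and put $y_0=x$ and $l_j=y_j-y_{j-1}$. If there is no station in $[y,\infty)$, the left side of \eqref{eq:modeltail} vanishes. Otherwise let $j_*$ be the first index with $y_{j_*}\ge y$.

Divide $\Lambda$ into the blocks $(-\infty,y_0]$, $(y_0,y_1]$, $(y_1,y_2],\dots$. The map $\tau^0_t$ is obtained by evolving with $-G$ for unit time, with $\pm D$ for time $|t|$, and with $G$ for unit time. This is a nearest-neighbor evolution of the blocks. Let $\kappa_j$ be the time integral of the norm of the interaction between blocks $j-1$ and $j$. If $y_j$ has label $0$ or $1$, this interaction consists of gates and $\kappa_j\le2\theta_{l_j}$. Otherwise it consists of hops and $\kappa_j\le|t|J_{l_j}$. For $j=1$ we have used that terms with different left endpoints carry orthogonal projections, and that $\theta_l$ and $J_l$ are non-increasing. Since $\min\{1,s\}\le s^{\beta/q}$, in the two cases
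\[
\min\{1,2\kappa_j\}\le Ce^{-\eta l_j},\qquad\text{respectively}\qquad\min\{1,2\kappa_j\}\le C|t|^{\beta/q}e^{-\eta l_j}.
\]

Suppose that $y_j$ is an anchor for some $1\le j<j_*$. No term of $G$ or $D$ couples $\qb^-_{y_j}$, $\qc^-_{y_j}$ or the sites to the left of $y_j$ to the remaining qubits, so $\tau^0_t(A)=\tau_t'(A)$. The same equality holds if $\kappa_j=0$ for some $j\le j_*$. In all other cases the labels of $y_1,\dots,y_{j_*}$ are cyclically consecutive, and only the last can be $0$. Then $j_*\le q+2$, and at most $q$ of the first $j_*$ interactions consist of hops. Lemma \ref{lem:product} now gives \eqref{eq:modeltail}.

It follows that $K(x,y)\le Ce^{-\eta(y-x)}$. Let $X,Y$ be as in Definition \ref{def:loc} and $A\in\A_X^1$. By \eqref{eq:Pi}, tracing out the part of $Y$ to the right of $X$ changes $\tau^0_t(A)$ by at most $C(1+|t|^\beta)e^{-\eta d(X,Y)}$. The same holds on the left, because $\|[\tau_t^0(A),B]\|=\|[A,\tau^0_{-t}(B)]\|$. This proves \eqref{eq:loc}.
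\end{proof}

To bound $t_n$ from above we pass to the resolvent, as is customary for lower bounds on one-particle transport \cite{DT}.

\begin{lemma}\label{lem:resolvent}
Let $\Omega$ be a unit vector with $H_\Lambda\Omega=0$. Let $A\in\A^1_{\{0\}}$ and $B\in\A^1_{\{n\}}$ with $A\Omega=0$, and put $\mathcal G=\langle A^*\Omega,(H_\Lambda-i\lambda)^{-1}B\Omega\rangle$, where $\lambda>0$. If $\lambda|\mathcal G|>2e^{-k}$, then $t_n(e^{-k})\le k/\lambda$.
\end{lemma}

\begin{proof}
Let $a(t)=\langle\Omega,[\tau_t(A),B]\Omega\rangle=\langle A^*\Omega,e^{-itH_\Lambda}B\Omega\rangle$. Then $|a(t)|\le1$ and $\mathcal G=i\int_0^\infty e^{-\lambda t}a(t)\,dt$. If $|a(t)|\le e^{-k}$ on $[0,k/\lambda]$, it follows that $\lambda|\mathcal G|\le2e^{-k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
We may assume that $k$, and hence $n$, is large. Let $\lambda\in(0,1]$, to be fixed at the end.

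\emph{Step 1: the labels.} Let $L_*=\lceil(2+\beta)(q/2+2)\rceil$. Let $x_0$ be the first site $x\ge2$ with $\delta_x=1$. For $i\ge1$, let $x_i$ be the first site $x\ge x_{i-1}+L_*$ with $\delta_x=1$. The lengths $L_i=x_i-x_{i-1}$ are i.i.d.\ with $\Pr(L_i=L_*+l)=(1-p)p^l$. Put $T_i=p^{-zL_i}$. We work on the event $x_0\le n-2$, and let $m$ be the last index with $x_m\le n-2$.

Make $x_0,\dots,x_m$ anchors. Give the sites $0,1,n-1,n$ the labels $q,q+1,1,2$, respectively. For $1\le i\le m$, place stations with labels $1,\dots,q+1$ between $x_{i-1}$ and $x_i$, so that the $q+2$ successive spacings are $l_i,d_i,\dots,d_i,l_i'$. Here
\[
d_i=1+\Big\lfloor\frac{\beta L_i}{q(2+\beta)}\Big\rfloor,\qquad l_i+l_i'=L_i-qd_i,\qquad|l_i'-l_i|\in\{1,2\}.
\]
Parity determines $|l_i'-l_i|$, and the sign of $l'_i-l_i$ will be chosen in Step 3. Both $l_i$ and $l_i'$ lie within $q/2+1$ of $L_i/(2+\beta)$. In particular they are positive, and
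\begin{equation}\label{eq:cell}
e^{\eta l_i}\asymp T_i,\qquad J_{d_i}\ge1/T_i .
\end{equation}
All other sites of $\Lambda$ get the label $*$.

\emph{Step 2: reduction to a tridiagonal matrix.} Let $\Omega$ be the state with these labels and all qubits down, and write $|\mathsf u\rangle=\sigma^+_{\mathsf u}\Omega$. We apply Lemma \ref{lem:resolvent} with $A=\sigma^-_{\qa_0}$ and $B=\sigma^+_{\qa_n}$.

The vectors $|\qa_x\rangle$ at the stations and $|\qb^\pm_x\rangle,|\qc_x^\pm\rangle$ at the anchors span a subspace that is invariant under $G$, $D$ and the perturbation. On it, the perturbation acts at every anchor and nowhere else. The unitary $e^{-iG}$ fixes $|\qa_x\rangle$ if $x$ is an anchor, $0$ or $n$. If $y$ is the next station to the right $(+)$ or left $(-)$ of an anchor $x$, at distance $l$, then
\[
e^{-iG}|\qb_x^\pm\rangle=\cos\theta_l\,|\qb_x^\pm\rangle-ie^{-\eta l}|\qa_y\rangle .
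\]
So on this subspace $e^{-iG}H_\Lambda e^{iG}$ is a hopping matrix on a tree, with zero diagonal. The vectors $|\qa_x\rangle$ form a path from $0$ to $n$. The amplitude between consecutive stations $x<y$ has modulus $\mathcal J_{xy}=e^{-\eta(y-x)}$ if one of them is an anchor, and $\mathcal J_{xy}=J_{y-x}$ otherwise. At each anchor, the two pairs $(\qb_x^\pm,\qc_x^\pm)$ have internal amplitude $1$ and are attached to $\qa_x$ with amplitudes of the form $\cos\theta_l$.

Eliminate these pairs by a Schur complement at the spectral parameter $i\lambda$. Each pair adds $-i\lambda\cos^2\theta_l/(1+\lambda^2)$ to the diagonal. Hence $\mathcal G$ is the corner entry of the inverse of a tridiagonal matrix with off-diagonal moduli $\mathcal J_{xy}$ and diagonal entries $-i\lambda\nu_x$, where $1\le\nu_x\le3$.

Let $w_x>0$ be weights on the stations such that
\begin{equation}\label{eq:weights}
w_xw_y\mathcal J_{xy}^2=1\qquad\text{for consecutive stations }x<y .
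\end{equation}
Multiply the matrix on both sides by $\mathrm{diag}(\sqrt{w_x})$. The off-diagonal entries then have modulus $1$. By the three-term recurrence for the leading minors, the determinant has modulus at most $\prod_x(1+3\lambda w_x)$. Cramer's rule gives
\begin{equation}\label{eq:Green}
|\mathcal G|\ge\sqrt{w_0w_n}\ \prod_x(1+3\lambda w_x)^{-1}.
\end{equation}

\emph{Step 3: control of the weights.} For $0\le i\le m$ define
\[
W_i=\max\Big\{\lambda^{-1}e^{-2\eta i},\ \lambda^{-1}e^{-2\eta(m-i)},\ \max_{1\le j\le m}T_je^{-2\eta|i+1-j|}\Big\}.
\]
Then $W_0,W_m\ge1/\lambda$, $W_{i-1}\ge T_i$, and $|\log(W_i/W_{i-1})|\le2\eta$.

Set $w_{x_0}=W_0$. The other weights are determined by \eqref{eq:weights}. Between $x_{i-1}$ and $x_i$, the stations with odd labels have weight $e^{2\eta l_i}/w_{x_{i-1}}$, and those with even labels have weight $w_{x_{i-1}}e^{-2\eta l_i}/J_{d_i}^2$. Since $q$ is even,
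\[
w_{x_i}=w_{x_{i-1}}e^{2\eta(l_i'-l_i)} .
\]
For $i=1,\dots,m$ in turn, choose $l_i'>l_i$ if $w_{x_{i-1}}\le W_{i-1}$, and $l_i'<l_i$ otherwise. The logarithm of the weight then moves in the chosen direction by $2\eta$ or $4\eta$, while $\log W_i$ moves by at most $2\eta$. By induction, $|\log(w_{x_i}/W_i)|\le6\eta$ for all $i$. Together with \eqref{eq:cell}, this shows that all weights between $x_{i-1}$ and $x_i$ are at most $CW_{i-1}$.

At the left end, $w_0=1/w_1=e^{-2\eta(x_0-1)}w_{x_0}$. At the right end, $w_n=1/w_{n-1}=e^{-2\eta(n-1-x_m)}w_{x_m}$. With $E=x_0+n-x_m\ge4$, the bound \eqref{eq:Green} therefore gives
\[
-\log(\lambda|\mathcal G|)\le CE+C\sum_{i=0}^m\log(1+C\lambda W_i).
\]
Bound the maximum in $W_i$ by a sum of the corresponding logarithms, and use the inequality $\sum_{i\in\Ir}\log(1+Cse^{-2\eta|i|})\le C'g(s)$. Since $m\le n$, we get
\begin{equation}\label{eq:loss}
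-\log(\lambda|\mathcal G|)\le C_2E+C_2\sum_{j=1}^ng(\lambda T_j).
\end{equation}

\emph{Step 4: probability estimates.} By Lemma \ref{lem:sums}, $\E\,(g+g^2)(\lambda T_1)\le C_3\varphi(\lambda)$. We may assume $4C_2C_3\ge\eta$, and we fix $\lambda$ by $4C_2C_3\,n\varphi(\lambda)=k$. The last term in \eqref{eq:loss} then has mean at most $k/4$ and variance at most $Ck$. It exceeds $k/2$ with probability at most $C/k$.

Next, $\Pr(x_0>l)\le p^{l-1}$. If $n-x_m>l$, then $\delta_x=0$ on $[n-l-1+L_*,n-2]$, which has probability at most $p^{l-L_*}$. Since $k\le\eta n$, it follows that $x_0\le n-2$ and $C_2E\le k/4$ except with probability $C/k$.

Hence $\lambda|\mathcal G|\ge e^{-3k/4}>2e^{-k}$ with probability at least $1-C/k$. Lemmas \ref{lem:resolvent} and \ref{lem:sums} then give $t_n(e^{-k})\le k/\lambda\le C\Theta_n(k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
The constants in Theorem \ref{thm:lower} do not depend on $\Lambda$. So with probability at least $1-\rho$, its bound holds for infinitely many $\Lambda_j$. On that event the commutator estimate passes to the limit for each pair of local observables.

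For the model \eqref{eq:model}, the limit exists because the interaction decays exponentially \cite{NSY}. The preceding proof produces observables at $0$ and $n$ and a time $t\le k/\lambda$ at which their commutator has norm at least $|a(t)|>e^{-k}$. None of these depends on $\Lambda\supseteq[0,n]$, so the bound holds in the limit.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{The Disordered XY Chain}

On the spin-$1/2$ chain $\Lambda=[0,n]$, let
\[
H^0_\Lambda=\sum_{x=0}^{n-1}h(x,x+1)+\sum_{x=0}^n\omega_x\sigma^+_x\sigma^-_x ,
\]
where the $\omega_x$ are i.i.d.\ with a bounded density supported in $[-W,W]$. This family is $(\eta,0)$-localized for some $\eta>0$ by \cite{KS,HSS}; see \cite[Section 4.1]{NR}. Theorem \ref{thm:lower} therefore applies, with $z=\eta/(2\log(1/p))$, to any bounded perturbation, for example $\psi_x=\sigma^3_x\sigma^3_{x+1}$.

For $\beta=0$ and $\gamma=1$, condition \eqref{eq:NR} holds for all $p$ and all $\alpha<1/3$. So \cite[Theorem 2.11]{NR} asserts that $n/t_n(e^{-\alpha\eta n})\to0$ in this model. The following counterexample uses only Lemma \ref{lem:resolvent}.

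\begin{proposition}\label{prop:XY}
For every $\alpha>0$ there are $\kappa>0$ and $p\in(0,1)$ such that, for $\psi_x=\kappa\,h(x,x+1)$, almost surely $t_n(e^{-\alpha\eta n})\le\alpha\eta n$ for all large $n$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:resolvent} with all spins down, $A=\sigma_0^-$, $B=\sigma^+_n$ and $\lambda=1$. In the one-particle sector, $H_\Lambda-i$ is tridiagonal, with diagonal entries $\omega_x-i$ and off-diagonal entries $1+\kappa\delta_x$. Its leading minors satisfy
\[
|d_x|\le(W+1)|d_{x-1}|+(1+\kappa)^2|d_{x-2}|,
\]
so its determinant has modulus at most $(\kappa+W+2)^{n+1}$. By Cramer's rule and the law of large numbers, almost surely
\[
\liminf_{n\to\infty}\frac1n\log|\mathcal G|\ge(1-p)\log(1+\kappa)-\log(\kappa+W+2).
\]
The right side exceeds $-\alpha\eta$ if we first take $\kappa$ large and then $p$ small.
\end{proof}

\begin{remark}\rm
The proof in \cite{NR} merges all sites between two distant gaps into one site $y$. The inequality displayed after Theorem A.2 there bounds the merged interaction terms containing $x$ and $y$ by the original terms containing $x$ and $y$. But an original term that meets any of the merged sites contains $y$ after merging, so the inequality fails. It is this step that produces the exponential decay in the distance between the two gaps in \cite[Lemma 3.3]{NR}.
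\end{remark}

\subsection{Chains with Weak Links}

Let $H(t)$ be the sum of arbitrary on-site terms and of terms $h_x(t)\in\A_{[x,x+1]}$ with $\|h_x(t)\|\le J_x$, all piecewise continuous in $t$. In this subsection the $J_x$ are arbitrary positive numbers, and $\tau_t$ is the Heisenberg evolution.

\begin{theorem}\label{thm:weak}
For all $\lambda>0$, $t\ge0$, $A\in\A^1_{\le0}$ and $B\in\A^1_{\ge n}$,
\[
\|[\tau_t(A),B]\|\le10\exp\Big(\lambda t-\sum_{x=0}^{n-1}\min\Big\{1,\frac{\lambda}{136J_x}\Big\}\Big).
\]
Suppose that the $J_x$ are i.i.d.\ with $\E J_0^{-1}=\infty$, and let $v>0$. Then there is $c>0$ such that, almost surely, for all large $n$ the commutator is at most $10e^{-cn}$ for all $t\le n/v$ and all such Hamiltonians.
\end{theorem}

\begin{proof}
Use the appendix with $N_u=f_u$. Let $O\in\A_{\le x}$, and let $\tau'$ be the evolution with $h_x$ removed, which preserves $\A_{\le x}$. By Duhamel's formula,
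\[
f_{x+1}(\tau_{t,s}(O))\le2\|\tau_{t,s}(O)-\tau'_{t,s}(O)\|\le2J_x\int_s^tf_x(\tau_{s',s}(O))\,ds' .
\]
Hence $R_\lambda(x,x+1)\le2J_x/\lambda$. Since $136>50e$, Theorem \ref{thm:add} applies with $T_x=1/(136J_x)$. Together with \eqref{eq:comm}, this proves the first claim. For the second, choose $\lambda$ so small that $\E\min\{1/\lambda,1/(136J_0)\}>2/v$. The law of large numbers then gives the claim with $c=\lambda/v$.
\end{proof}

If $\Pr(J_0\le s)\asymp s$ for small $s$, then $\E J_0^{-1}=\infty$. This is the critical case left open in \cite[Section II]{BEGG}, where it is asked whether some Hamiltonian can reach a subsequence of sites at nonzero velocity. Theorem \ref{thm:weak} shows that none can.

\appendix

\section{Lieb-Robinson Bounds}

Let $H(t)\in\A_\Lambda$ be self-adjoint and piecewise continuous. Define $\tau_{t,s}$ by
\[
\partial_t\tau_{t,s}(O)=i[H(t),\tau_{t,s}(O)],\qquad\tau_{s,s}(O)=O .
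\]
The Heisenberg evolution over $[0,t]$ is of this form, with the generator $s\mapsto H(t-s)$. Let $N_u$ be any seminorms satisfying \eqref{eq:Nprop}, for instance those in \eqref{eq:N}, or $N_u=f_u$. Let $R_\lambda(u,v)$ be the smallest constant such that
\[
N_v(\tau_{t,s}(O))\le R_\lambda(u,v)\sup_{s\le s'\le t}e^{\lambda(t-s')}N_u(\tau_{s',s}(O))
\]
for all $s\le t$ and $O\in\A_{\le u}$. For constant $H$ this agrees with \eqref{eq:R}.

\begin{lemma}\label{lem:R}
Let $u\le v\le w$.
\begin{enumerate}
\item[(i)] $R_\lambda(u,v)\le1$, it is non-increasing in $\lambda$, and $R_\lambda(u,w)\le R_\lambda(u,v)R_\lambda(v,w)$.
\item[(ii)] If $R_\lambda(u,v)\le e^{-\lambda\Delta}$ with $\Delta\ge0$, then $R_{\lambda'}(u,v)\le5e^{-\lambda'\Delta}$ for all $0<\lambda'\le\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the definition, \eqref{eq:Nprop}, and $\A_{\le u}\subset\A_{\le v}$.

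For (ii), let $O\in\A_{\le u}$ satisfy $N_u(\tau_{s',s}(O))\le e^{-\lambda'(t-s')}$ for $s\le s'\le t$. By homogeneity it suffices to show that $N_v(\tau_{t,s}(O))\le5e^{-\lambda'\Delta}$. If $t-s\le\Delta$, the hypothesis gives
\begin{equation}\label{eq:short}
N_v(\tau_{t,s}(O))\le e^{-\lambda\Delta}e^{(\lambda-\lambda')\Delta}=e^{-\lambda'\Delta}.
\end{equation}
Otherwise put $s_0=t-\Delta$ and write $\tau_{s_0,s}(O)=O'+O''$, where $O'=\Pi_{\le u}\tau_{s_0,s}(O)$. By \eqref{eq:Nprop}, $\|O''\|\le e^{-\lambda'\Delta}$. For $s_0\le s'\le t$ it follows that
\[
N_u(\tau_{s',s_0}(O'))\le e^{-\lambda'(t-s')}+2e^{-\lambda'\Delta}\le3e^{-\lambda'(t-s')}.
\]
Apply \eqref{eq:short} to $O'/3$ with initial time $s_0$. This gives $N_v(\tau_{t,s_0}(O'))\le3e^{-\lambda'\Delta}$. The contribution of $O''$ is at most $2e^{-\lambda'\Delta}$.
\end{proof}

Part (ii) says that a delay $\Delta$ for fast signals is also a delay for slower ones, at the cost of a fixed factor. A barrier with enough attenuation can pay this cost for its two neighbors. This is why crossing times of very different sizes add.

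\begin{theorem}\label{thm:add}
Let $u\le u_1\le v_1\le u_2\le\dots\le u_m\le v_m\le v$. Suppose that $T_1,\dots,T_m>0$ satisfy $R_{1/T_j}(u_j,v_j)\le1/(25e)$. Then for every $\lambda>0$,
\[
R_\lambda(u,v)\le5\exp\Big(-\sum_{j=1}^m\min\{1,\lambda T_j\}\Big).
\]
\end{theorem}

\begin{proof}
By monotonicity in $\lambda$, the hypothesis remains true when $T_j$ is replaced by $\min\{T_j,1/\lambda\}$. So it suffices to prove that $R_\lambda(u,v)\le5e^{-\lambda\sum_jT_j}$ whenever $\lambda T_j\le1$ for all $j$. We use induction on $m$, the case $m=0$ being trivial.

Let $T_j$ be the largest of the times, and put $\lambda_*=1/T_j\ge\lambda$. The induction hypothesis applies at the rate $\lambda_*$ to $[u,u_j]$ and to $[v_j,v]$. By Lemma \ref{lem:R}(i),
\[
R_{\lambda_*}(u,v)\le25\cdot\frac1{25e}\exp\Big(-\lambda_*\sum_{i\ne j}T_i\Big)=\exp\Big(-\lambda_*\sum_{i=1}^mT_i\Big).
\]
Lemma \ref{lem:R}(ii) with $\Delta=\sum_iT_i$ completes the induction.
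\end{proof}

The last lemma is a simple version of the bound in \cite{BEGG}, in which any subset of the links may be selected. Divide $\Lambda$ into consecutive blocks $0,1,2,\dots$. Suppose that $H(s)$ consists of terms within single blocks and of terms $h_j(s)$ joining blocks $j-1$ and $j$. Put $\kappa_j=\int_0^t\|h_j(s)\|\,ds$.

\begin{lemma}\label{lem:product}
Let $A$ be supported in block $0$, with $\|A\|\le1$. For $j\ge1$, let $A^{(j)}_s$ be its evolution under the terms supported in blocks $0,\dots,j-1$, and let $A^{(\infty)}_s=\tau_{s,0}(A)$. Then
\[
\|A^{(\infty)}_t-A^{(j)}_t\|\le2\prod_{i=1}^j\min\{1,2\kappa_i\}.
\]
\end{lemma}

\begin{proof}
For $i<i'\le\infty$, Duhamel's formula gives
\[
\sup_{s\le t}\|A^{(i')}_s-A^{(i)}_s\|\le\int_0^t\|[h_i(s),A^{(i)}_s]\|\,ds\le2\kappa_i .
\]
For $1\le i''<i$, the operator $A_s^{(i'')}$ commutes with $h_i(s)$. So the integral is also at most $2\kappa_i\sup_{s\le t}\|A^{(i)}_s-A_s^{(i'')}\|$.

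Let $I=\{i\le j:2\kappa_i<1\}$. If $I$ is empty the claim is trivial. Otherwise, iterating along $I$ gives $\|A_t^{(i')}-A_t^{(\max I)}\|\le\prod_{i\in I}2\kappa_i$ for all $i'\ge\max I$. Use this with $i'=j$ and $i'=\infty$.
\end{proof}

\end{document}
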